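# A short construction of endo-rigid Boolean algebras

Claude

*Autonomous unpublished manuscript*

In [Sh 1] Shelah made precise what it means for a Boolean algebra to have only the unavoidable endomorphisms (see 2.1), and built such an algebra from $\diamondsuit_{\aleph_1}$. Monk [M] obtained one of power $2^{\aleph_0}$ in ZFC. Shelah [Sh 2] then proved that for every uncountable $\lambda$ there is an endo-rigid, indecomposable c.c.c. algebra of density $\lambda$ and power $\lambda^{\aleph_0}$. That proof and its revision [Sh 3] quote a black box from elsewhere, and are written out for $\operatorname{cf}\lambda>\aleph_0$. They kill endomorphisms by omitting types. This takes three cases, the last of which has five subcases and a long proof that they are exhaustive.

We give a short proof of the theorem (3.1) for all uncountable $\lambda$ at once. It uses only Stone duality and the elementary properties of free algebras and completions. Three observations account for the saving.

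(a) A nontrivial endomorphism always yields a homomorphism with infinite range between two disjoint parts of the algebra (2.2). So subcase III 2 of [Sh 2] is the only situation to consider, and an element we add cannot help to generate its own image.

(b) This homomorphism can be changed so that it preserves the join of a suitable partition (2.3). Then we need only omit one element of the completion, instead of a type.

(c) Only finitely many steps of the construction threaten such an element. The prediction principle we need is therefore weak enough to be proved on the spot (1.4).

The framework is that of [Sh 2]: we work inside the completion of a free algebra, add elements along ladders, change signs to spoil a prediction, and control the result by projections. Claim 3.5 is a weak form of Claim 3.10 there, and its diagonal argument is the one behind Koppelberg's theorem [K] on chains of subalgebras. The coding in 1.4 is a variant of Shelah's simple black box [Sh 4, §1], and measuring heights in an auxiliary regular cardinal is a familiar device in that subject. The listing in countable blocks is the usual argument for colouring numbers [EH]. The use of a free element to get indecomposability is due to Monk and Nyikos (see [Sh 3]).

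## 1. The combinatorial principle

**1.1 Context.** Fix an uncountable cardinal $\lambda$ and a partition of $\omega$ into infinite sets $N_k$ ($k<\omega$). Let $X=\omega_1\times{}^{<\omega}\lambda$, so $|X|=\lambda$. Let $F$ be the free Boolean algebra on $X$, and let $C$ be its completion. Infinite joins are always taken in $C$, and $\langle Y\rangle$ is the subalgebra generated by $Y$. A *partition* of $e\in C$ is an $\omega$-sequence of pairwise disjoint nonzero elements with join $e$.

The algebra $C$ satisfies the c.c.c., and each of its elements is a countable join of elements of $F$. Hence $|C|\le\lambda^{\aleph_0}$.

For $x\in X$ let $\sigma_x$ be the automorphism of $C$ that complements $x$ and fixes the other members of $X$. The *support* of $c\in C$ is the countable set
$$\operatorname{supp}(c)=\{x\in X:\sigma_x(c)\ne c\}.$$
The support of a join or of a Boolean combination is contained in the union of the supports. Applying $\sigma_x$ gives:

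$(*)$ If $x\notin\operatorname{supp}(b)\cup\operatorname{supp}(c)$, and either $b\wedge x\le c$ or $b-x\le c$, then $b\le c$.

In particular, if $b\neq0$ and $x\notin\operatorname{supp}(b)$, then both $x$ and $-x$ meet $b$.

**1.2 Definition.**

1. The *height* of $(\xi,s)\in X$ is $\xi+1$. The height of a subset of $X$ is the supremum of the heights of its members. The height of an element of $C$ is that of its support, and the height of a sequence in $C$ is the supremum of the heights of its terms.
2. For $\xi<\omega_1$, $C_\xi$ is the complete subalgebra consisting of the elements of height $\le\xi$. The least element of $C_\xi$ above $c$ is denoted by $\operatorname{pr}_\xi(c)$. The map $\operatorname{pr}_\xi$ preserves arbitrary joins.
3. A *ladder* is a set $\{x_n:n<\omega\}\subseteq X$ enumerated with strictly increasing heights.

The height $\delta$ of a ladder is a countable limit ordinal, and the ladder has finite intersection with every set of height $<\delta$.

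**1.3 Explanation.** At step $\alpha$ of the construction we shall add the element $\bigvee_n(d_n^\alpha\wedge x_n^\alpha)$, possibly with some of the $x_n^\alpha$ complemented. The element $c_\alpha$ below is a guess at its image under an unwanted homomorphism. Clause (d) says that the guess is sometimes right. Clause (c) will prevent later steps from putting $c_\alpha$ into the algebra.

**1.4 The Existence Theorem.** *There is a sequence $\langle(\bar d^\alpha,L_\alpha,c_\alpha):\alpha<\alpha^*\rangle$ with the following properties.*

(a) *$L_\alpha=\{x^\alpha_n:n<\omega\}$ is a ladder. Its height $\delta_\alpha$ is non-decreasing in $\alpha$, and $L_\alpha\cap L_\beta$ is finite for $\alpha\ne\beta$.*

(b) *$\bar d^\alpha=\langle d^\alpha_n:n<\omega\rangle$ is a partition of $1$ whose height is less than that of $x_0^\alpha$, and $c_\alpha\in C_{\delta_\alpha}$.*

(c) *If $\operatorname{supp}(c_\alpha)$ is covered by a set of height $<\delta_\alpha$ together with finitely many ladders $L_\gamma$ of height $\delta_\alpha$, then $\operatorname{supp}(c_\alpha)\cap L_\beta$ is finite for every $\beta>\alpha$.*

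(d) *For every partition $\bar d$ of $1$ and every function $\varphi:\omega\times X\to C$, there is $\alpha$ such that $\bar d^\alpha=\bar d$ and $c_\alpha=\bigvee_n\varphi(n,x^\alpha_n)$.*

*Proof.* Fix an injection $y\mapsto y^*$ of $C\cup{}^\omega C$ into ${}^\omega\lambda$. A *trap* is a sequence $t=\langle t_m:m<\omega\rangle$ in which $t_0$ is a partition of $1$ and the other terms belong to $C$. For a trap $t$ define recursively
$$z^t_m=\bigl(\xi_m,\ (t_0^*{\restriction}m)^\frown\cdots{}^\frown(t_m^*{\restriction}m)\bigr)\in X,$$
where $\xi_0$ is the height of $t_0$, and for $m>0$, $\xi_m$ is the larger of the heights of $t_m$ and $z^t_{m-1}$. Note that $z^t_m$ depends only on $t_0,\dots,t_m$.

The $z^t_m$ form a ladder, whose height we call the height of $t$. Distinct traps have almost disjoint ladders. Indeed, $z^t_m$ determines $m$, and if $t\ne t'$ then $z^t_m\ne z^{t'}_m$ for all large $m$.

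The *candidates* of $t$ are the ladders $L=\{z^t_m:m\in N_k\}$, for $k<\omega$. To such an $L$ we attach the element
$$c(L)=\bigvee\{t_{m+1}:m\in N_k\}.$$
All candidates of all traps are pairwise almost disjoint. Let $L$ be a candidate of height $\delta$. If $\operatorname{supp}(c(L))$ can be covered by a set of height $<\delta$ together with finitely many candidates of height $\delta$, let $\operatorname{cov}(L)$ be one such finite set of candidates. Otherwise let $\operatorname{cov}(L)=\emptyset$.

Say that $t$ *points to* $t'$ if, for some candidate $L$ of $t$, the set $\operatorname{cov}(L)$ contains a candidate of $t'$. A trap points to only countably many traps, all of its own height.

We list the traps in blocks. Take an unlisted trap of least height. The next block consists of this trap and all unlisted traps reachable from it by finitely many pointings, arranged in order type at most $\omega$. After each block the set of listed traps is closed under pointing. So a trap can point to a later one only within its own block. In the resulting list $\langle t^\alpha:\alpha<\alpha^*\rangle$ the heights are non-decreasing, and each trap is pointed to by only finitely many earlier ones.

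We can therefore choose recursively a candidate $L_\alpha$ of $t^\alpha$ that belongs to no $\operatorname{cov}(L_\beta)$ with $\beta<\alpha$, since only finitely many of its candidates are excluded. Put $\bar d^\alpha=t^\alpha_0$ and $c_\alpha=c(L_\alpha)$. Clauses (a) and (b) hold by construction.

For (c), the hypothesis implies that $\operatorname{supp}(c_\alpha)$ is covered by the members of $\operatorname{cov}(L_\alpha)$ and a set of height $<\delta_\alpha$. If $\beta>\alpha$, then $L_\beta\notin\operatorname{cov}(L_\alpha)$ and $\delta_\beta\ge\delta_\alpha$. So $L_\beta$ has finite intersection with each of these finitely many sets.

For (d), define a trap recursively by $t_0=\bar d$ and $t_{m+1}=\varphi(n,z^t_m)$, where $m$ is the $n$-th element (counting from $0$) of the set $N_k$ containing it. Every candidate $L=\{x_n:n<\omega\}$ of this trap satisfies $c(L)=\bigvee_n\varphi(n,x_n)$. Take $\alpha$ with $t^\alpha=t$. ∎

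## 2. Preliminaries on Boolean algebras

In this section $B$ is any algebra with $F\subseteq B\subseteq C$. Thus $B$ is atomless, satisfies the c.c.c., and is dense in $C$. We write $B{\restriction}e$ for the algebra of elements of $B$ below $e$.

**2.1 Definition** ([Sh 2]).

1. For an endomorphism $h$ of $B$, $\operatorname{ExKer}(h)$ is the ideal of all $b_1\vee b_2$ such that $h(b_1)=0$ and $h$ fixes every element below $b_2$.
2. $B$ is *endo-rigid* if $B/\operatorname{ExKer}(h)$ is finite for all endomorphisms $h$.
3. $B$ is *indecomposable* if no maximal ideal of $B$ is generated by $I_0\cup I_1$, where $I_0,I_1$ are ideals without largest elements and $I_0\cap I_1=\{0\}$.
4. The *density* of $B$ is the least cardinality of a set of nonzero elements having a member below each nonzero element of $B$.

**2.2 Lemma.** *If $B$ is not endo-rigid, then there are $e\in B$ and a homomorphism $g:B\to B{\restriction}e$ with infinite range such that $g(e)=0$.*

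*Proof.* Let $B/\operatorname{ExKer}(h)$ be infinite. Identify $B$ with the clopen algebra of its Stone space, and let $f$ be the continuous self-map with $h(b)=f^{-1}[b]$. Let $M$ be the set of points moved by $f$. It is the union of the clopen sets $h(b)-b$, for $b\in B$.

First, $f[M]$ is infinite. To see this, suppose that $b$ is disjoint from $f[M]$. For each $y\le b$, the set $h(y)$ is then exactly the set of fixed points of $f$ in $y$. So $h$ fixes every element below $h(b)$ and sends $b-h(b)$ to $0$, whence $b\in\operatorname{ExKer}(h)$. If $f[M]$ were finite, the ideal of all such $b$ would have a finite quotient, and so would $\operatorname{ExKer}(h)$.

Next, $f$ takes infinitely many values on some set $h(b)-b$. Otherwise $f$ is locally constant on $M$. Choose nonempty clopen sets $u_n\subseteq M$ ($n<\omega$) on which $f$ is constant, with distinct values for distinct $n$. Choose $x\in X$ outside all their supports. Both $x$ and $-x$ meet $u_n$, whereas $h(x)\wedge u_n$ is $0$ or $u_n$. Hence
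$$x\mathbin\triangle h(x)=(h(x)-x)\vee(h(-x)-(-x))$$
meets every $u_n$. So $f$ takes infinitely many values on one of the two sets on the right, a contradiction.

Let $e=h(b)-b$ be such that $f[e]$ is infinite, and put $g(y)=h(y)\wedge e$. The range of $g$ is isomorphic to the clopen algebra of $f[e]$, so it is infinite. Since $e\le -b$, we have $g(e)\le h(-b)\wedge h(b)=0$. ∎

**2.3 Lemma.** *In 2.2 we may also require that the range of $g$ contain a partition of $e$.*

*Proof.* Let $R$ be the range of $g$. Call $r\in R$ *large* if $R{\restriction}r$ is infinite.

Suppose that every large element is the join of two disjoint large elements. Starting with $r_\emptyset=e$, split repeatedly to get large elements $r_s$ for $s\in{}^{<\omega}2$. The meets $\bigwedge_n r_{\eta\restriction n}$, for $\eta\in{}^\omega2$, are pairwise disjoint in $C$. By the c.c.c. one of them is $0$. For that $\eta$, the elements $r_{\eta\restriction n}-r_{\eta\restriction(n+1)}$ form a partition of $e$.

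Otherwise some large $r$ cannot be split in this way. Then for each $y\in R{\restriction}r$, one of $y$ and $r-y$ is a finite join of atoms of $R$. By the c.c.c. there are only countably many atoms, so $R{\restriction}r$ is isomorphic to the finite–cofinite algebra on $\omega$. The same is true of the subalgebra of $B{\restriction}e$ generated by any partition of $e$ in $B$. Let $j$ be an isomorphism of $R{\restriction}r$ onto such a subalgebra, and replace $g$ by $y\mapsto j(g(y)\wedge r)$. ∎

## 3. The construction

**3.1 Main Theorem** (Shelah). *For every uncountable cardinal $\lambda$ there is a Boolean algebra $B$ such that:*

1. *$B$ is atomless and satisfies the c.c.c.;*
2. *$B$ has cardinality $\lambda^{\aleph_0}$ and density $\lambda$;*
3. *$B$ is endo-rigid and indecomposable.*

The proof occupies the rest of the paper. Fix a sequence as in 1.4.

**Stage A: the algebra.** By recursion on $\alpha<\alpha^*$ we decide whether $\alpha$ is *active*, and if so we define an element $a_\alpha\in C$ of height $\delta_\alpha$. The members of $X$ and the elements $a_\alpha$ are called *generators*. Let $B_\xi$ and $B_{<\xi}$ be the subalgebras generated by the generators of height $\le\xi$ and of height $<\xi$, respectively. Let
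$$A_\alpha=\langle X\cup\{a_\beta:\beta<\alpha,\ \beta\text{ active}\}\rangle .$$
By 1.4(a), both $B_{<\delta_\alpha}$ and $A_\alpha$ are known at step $\alpha$.

Declare $\alpha$ active if every $d_n^\alpha$ belongs to $B_{<\delta_\alpha}$. In that case put
$$a_\alpha=\bigvee_n(d_n^\alpha\wedge\ell_n^\alpha),\qquad
\ell^\alpha_n=\begin{cases}-x^\alpha_n&\text{if $n$ is odd and }c_\alpha\in A_\alpha,\\ \phantom{-}x^\alpha_n&\text{otherwise.}\end{cases}$$
By 1.4(b), the automorphism $\sigma_{x_n^\alpha}$ changes $a_\alpha$ exactly on $d_n^\alpha$. Therefore:

$(**)$ $L_\alpha\subseteq\operatorname{supp}(a_\alpha)$, and $\operatorname{supp}(a_\alpha)\setminus L_\alpha$ has height $<\delta_\alpha$.

In particular $a_\alpha$ has height $\delta_\alpha$, and distinct active ordinals give distinct generators. Let $B=\bigcup_{\xi<\omega_1}B_\xi$.

Since $F\subseteq B\subseteq C$, clause (1) of the theorem holds, $|B|\le\lambda^{\aleph_0}$, and the density is at most $\lambda$. Given fewer than $\lambda$ nonzero elements, some $x\in X$ is outside all their supports, and none of them lies below $x$. So the density is $\lambda$.

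Each injective sequence $\langle y_n:n<\omega\rangle$ in $X$ gives a partition $\langle y_n-\bigvee_{m<n}y_m:n<\omega\rangle$ of $1$, and different sequences give different partitions. By 1.4(d) each of these partitions is $\bar d^\alpha$ for some $\alpha$, and by 1.4(b) this $\alpha$ is active. Hence $|B|=\lambda^{\aleph_0}$, which proves clause (2).

**Stage B: the properties of the algebra.**

**3.2 Definition.** An element $c\in C$ *involves* the generator $x\in X$ if $x\in\operatorname{supp}(c)$. It *involves* the generator $a_\alpha$ if $\operatorname{supp}(c)\cap L_\alpha$ is infinite. Let $w_\xi(c)$ be the set of generators of height $\xi$ that $c$ involves.

If a Boolean combination involves a generator, then so does one of its arguments. An element of $C_\xi$ involves no generator of height $>\xi$. Moreover, a generator involves no other generator of the same height. For successor heights this is trivial, and for limit heights it follows from $(**)$ and 1.4(a). Consequently $w_\xi(y)$ is finite for every $y\in B_\xi$.

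**3.3 Lemma.** *If $y\in B$, $c\in C_\xi$ and $y\le c$, then there is $y'\in\langle B_{<\xi}\cup w_\xi(c)\rangle$ with $y\le y'\le c$.*

*Proof.* Well-order the generators by non-decreasing height, putting the members of $w_\xi(c)$ first among those of height $\xi$. Take the shortest initial segment that generates an element $y'$ with $y\le y'\le c$. If this segment is contained in $B_{<\xi}\cup w_\xi(c)$, we are done.

Suppose it is not. By minimality it has a last member $a$, and $c$ does not involve $a$. Let $A$ be the algebra generated by the predecessors of $a$. No element of $A$ involves $a$. Write
$$y'=(y_0\wedge a)\vee(y_1-a),\qquad y_0,y_1\in A .$$
We contradict minimality by finding $y''\in A$ with $y'\le y''\le c$.

If $a\in X$, then $y''=y_0\vee y_1$ works, by $(*)$.

Let $a=a_\alpha$. Choose $m$ such that, for $n\ge m$, $x_n^\alpha$ is outside the supports of $y_0$, $y_1$ and $c$. For such $n$ we have
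$$y_0\wedge d_n^\alpha\wedge\ell_n^\alpha\le c\qquad\text{and}\qquad (y_1\wedge d_n^\alpha)-\ell_n^\alpha\le c,$$
so $(y_0\vee y_1)\wedge d_n^\alpha\le c$ by $(*)$. Put $p=\bigvee_{n<m}d_n^\alpha$ and
$$y''=(y'\wedge p)\vee((y_0\vee y_1)-p).$$
Since $\bar d^\alpha$ is a partition of $1$, we have $y'\le y''\le c$. Finally $y''\in A$, because $p$ and $a\wedge p$ belong to $B_{<\delta_\alpha}\subseteq A$. ∎

Taking $c=y$, and then $c=\operatorname{pr}_\xi(y)$, we obtain:

**3.4 Conclusion.**

1. *$B\cap C_\xi=B_\xi$, and every $y\in B_\xi$ belongs to $\langle B_{<\xi}\cup w_\xi(y)\rangle$.*
2. *$\operatorname{pr}_\xi(y)\in B_\xi$ for every $y\in B$.*

**3.5 Claim.** *If $v_n$ ($n<\omega$) are pairwise disjoint nonzero elements of $B$, then for some $S\subseteq\omega$ the join $v_S=\bigvee_{n\in S}v_n$ is not in $B$.*

*Proof.* Otherwise take a counterexample contained in $B_\xi$, with $\xi$ least. Then $\xi>0$, and every $v_S$ lies in $B_\xi$ by 3.4(1). Every infinite subsequence is again a counterexample. We shall use twice the following identity: if $S_k\subseteq N_k$ for all $k$ and $S=\bigcup_kS_k$, then
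$$v_{S_k}=v_S\wedge v_{N_k}.\tag{$\dagger$}$$

First, for some $k$ the set $\bigcup\{w_\xi(v_T):T\subseteq N_k\}$ is finite. If not, choose sets $S_k\subseteq N_k$ and pairwise distinct generators $q_k\in w_\xi(v_{S_k})\setminus w_\xi(v_{N_k})$. By $(\dagger)$, all the $q_k$ belong to the finite set $w_\xi(v_S)$, which is impossible. Passing to a subsequence, renumbering and using 3.4(1), we may thus assume that there is a finite $W\subseteq B$ such that every $v_T$ belongs to $\langle B_{<\xi}\cup W\rangle$.

Second, choose $\zeta_0\le\zeta_1\le\dots<\xi$ with $B_{<\xi}=\bigcup_kB_{\zeta_k}$. For some $k$, all $v_T$ with $T\subseteq N_k$ belong to $\langle B_{\zeta_k}\cup W\cup\{v_{N_k}\}\rangle$. If not, choose an exception $S_k\subseteq N_k$ for each $k$. The element $v_S$ belongs to $\langle B_{\zeta_k}\cup W\rangle$ for some $k$, and this contradicts $(\dagger)$. So we may assume that all $v_n$ belong to $\langle B_\zeta\cup U\rangle$, where $\zeta<\xi$ and $U\subseteq B$ is finite.

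Some atom $b$ of $\langle U\rangle$ meets infinitely many $v_n$, and we may assume that it meets all of them. Write $v_n\wedge b=z_n\wedge b$ with $z_n\in B_\zeta$, and put $v_n'=\operatorname{pr}_\zeta(v_n\wedge b)$. For $m\ne n$ we have $v_n\wedge b\le z_n$ and $v_m\wedge b\le -z_n$. Hence $v'_n\le z_n$ and $v'_m\le-z_n$. Thus the $v_n'$ are pairwise disjoint and nonzero. By 3.4(2),
$$\bigvee_{n\in T}v_n'=\operatorname{pr}_\zeta(v_T\wedge b)\in B_\zeta\qquad\text{for every }T\subseteq\omega .$$
This contradicts the minimality of $\xi$. ∎

**3.6 Claim.** *$B$ is endo-rigid.*

*Proof.* Suppose not. By 2.2 and 2.3 there are $e\in B$, a homomorphism $g:B\to B{\restriction}e$ with $g(e)=0$, and a partition $\langle v_n:n<\omega\rangle$ of $e$ in the range of $g$. By 3.5, choose $S$ such that $u=v_S\notin B$. Since $v_\omega=e\in B$, both $S$ and $\omega\setminus S$ are infinite.

Choose $b_n\in B$ with $g(b_n)=v_n$. Subtracting $e$ and the earlier terms, we may assume that the $b_n$ are pairwise disjoint and disjoint from $e$. Extend $\{e\}\cup\{b_n:n<\omega\}$ to a maximal antichain of $B$. Enumerate it as $\bar d=\langle d_n:n<\omega\rangle$, with $d_0=e$, so that the odd places are occupied exactly by the $b_n$ with $n\in S$. Then
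$$\bigvee_n g(d_n)=e,\qquad \bigvee_{n\text{ odd}}g(d_n)=u .$$

Apply 1.4(d) with $\varphi(n,x)=g(d_n\wedge x)$. We get $\alpha$ such that $\bar d^\alpha=\bar d$ and
$$c_\alpha=\bigvee_n g(d_n\wedge x^\alpha_n).$$
By 1.4(b) and 3.4(1), $\alpha$ is active. Since $g(a_\alpha)\le e=\bigvee_ng(d_n)$, we have
$$g(a_\alpha)=\bigvee_n\bigl(g(a_\alpha)\wedge g(d_n)\bigr)=\bigvee_n g(d_n\wedge\ell_n^\alpha).$$

*Case I: $c_\alpha\in A_\alpha$.* Then $x_n^\alpha$ was complemented exactly at the odd places. So $u=g(a_\alpha)\mathbin\triangle c_\alpha\in B$, a contradiction.

*Case II: $c_\alpha\notin A_\alpha$.* Then $c_\alpha=g(a_\alpha)$, so $c_\alpha\in B\cap C_{\delta_\alpha}=B_{\delta_\alpha}$. By $(**)$, the hypothesis of 1.4(c) holds. Hence $c_\alpha$ involves no $a_\beta$ with $\beta>\alpha$, and 3.4(1) gives $c_\alpha\in\langle A_\alpha\cup\{a_\alpha\}\rangle$. But $c_\alpha\le e=d_0$, and both $d_0$ and $a_\alpha\wedge d_0=x_0^\alpha\wedge d_0$ belong to $A_\alpha$. Therefore $c_\alpha\in A_\alpha$, a contradiction. ∎

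**3.7 Lemma.** *$B$ is indecomposable.*

*Proof.* Let $I_0,I_1$ be ideals with $I_0\cap I_1=\{0\}$ whose union generates a maximal ideal $I$. Put $u=\bigvee I_0\in C$. Every member of $I_1$ is disjoint from $u$, so each $b\in I$ satisfies $b\wedge u\in I_0$ and $b-u\in I_1$.

Let $\xi$ be the height of $u$, and take $x\in X$ of height $>\xi$. One of $x$ and $-x$ belongs to $I$; call it $\ell$. Then $\ell\wedge u\in B$, and $\operatorname{pr}_\xi(\ell\wedge u)=u$ by $(*)$. So $u\in B$ by 3.4(2).

Now either $u\in I$ or $-u\in I$. In the first case $u$ is the largest element of $I_0$. In the second, $-u$ is the largest element of $I_1$. ∎

This completes the proof of 3.1.
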